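\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
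\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Sel}{Sel}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oT}{\overline{T}}
\newcommand{\oW}{\overline{W}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\RES}{(\mathbf{RES})}

\begin{document}

\title[Euler system bounds from at most three primes]
{Euler system bounds over deformation rings from at most three auxiliary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
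Ochiai and Shimomoto proved an Euler system bound, with an error term, for Galois representations of rank two over Cohen--Macaulay normal domains. We remove the error term, the Cohen--Macaulay condition, the local hypotheses and the big image hypothesis, and we show that most of the Euler system is not needed. Under a mild residual condition, the classes of prime conductor give the full bound over every normal domain. Without any residual condition, conductors with at most three prime factors suffice. Under the residual condition and a local one, we also determine the bottom classes of Euler systems over an arbitrary complete Noetherian local ring. For this, two primes suffice and one does not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Euler system is an infinite collection of cohomology classes, indexed by square-free conductors, which serves to bound a single Selmer group. One may ask how much of the collection is needed. Thaine \cite{Th} used the classes of prime conductor and obtained annihilators. Kolyvagin's induction bounds the order, but it uses conductors with as many prime factors as the Selmer group has generators (see \cite{Ru}). We show that a bounded number of prime factors, usually one, is enough over very general coefficient rings.

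Throughout, $p$ is an odd prime and $(R,\fm,\F)$ is a complete Noetherian local ring with finite residue field of characteristic $p$. Let $\Sigma$ be a finite set of prime numbers containing $p$, and let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. Let $T$ be a finite free $R$-module with a continuous action of $G_\Sigma$. We put $\oT=T/\fm T$ and
$$
W=T^*(1),\qquad \Sha^2_\Sigma(W)=\Ker\Big(H^2(G_\Sigma,W)\to\bigoplus_{v\in\Sigma}H^2(\Q_v,W)\Big).
$$
Superscripts $\pm$ denote eigenspaces of complex conjugation. The characteristic ideal of a non-torsion module is zero by convention.

Extending \cite{Oc}, Ochiai and Shimomoto \cite[Main Theorem 4]{OS} proved that an Euler system $\{\bz_n\}$ satisfies
\begin{equation}\label{eq:OS}
(P^k)\,\Char_R\big(H^1(G_\Sigma,W)/R\bz_1\big)\subseteq\Char_R\big(\Sha^2_\Sigma(W)\big).
\end{equation}
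They assume that $R$ is a Cohen--Macaulay normal domain of mixed characteristic, that $T$ is odd of rank two with $\oT$ absolutely irreducible, and that $H^1(G_\Sigma,W)/R\bz_1$ is torsion. Among their other hypotheses, $H^2(\Q_v,W)=0$ for all $v\in\Sigma$, and some element of $G_{\Q(\mu_{p^\infty})}$ acts by $\left(\begin{smallmatrix}1&P\\0&1\end{smallmatrix}\right)$ with $P\ne0$. The exponent $k$ is the number of generators of $\Sha^2_\Sigma(W)$.

We work with \emph{Euler systems of depth $s$}, in which $\bz_n$ is given only when $n$ has at most $s$ prime factors (Definition \ref{def:ES}). In depth one, we ask only that, for each prime $\ell\notin\Sigma$, the product of $\bz_1$ with the Euler factor at $\ell$ be a norm from $\Q(\mu_\ell)$.

\subsection{The result in commutative algebra}
Twisting by a character of prime conductor deforms a presentation matrix of $\Sha^2$. The Chebotarev theorem gives partial control of the linear term of this deformation, and we have no control of the higher terms. The next result shows that this is enough.

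Let $X,Y$ be finite-dimensional vector spaces over a field $\kappa$. We call an additive subgroup $\cN\subseteq\Hom(X,Y)=X^*\otimes Y$ \emph{ample} if there is a subspace $Z\subseteq X^*\oplus Y$, projecting onto both summands, such that $\xi\otimes y$ lies in the span $\kappa\cN$ for all $(\xi,y)\in Z$. The basic examples are the groups of all matrices, and of all symmetric matrices, with entries in the prime field.

\begin{maintheorem}\label{main1}
Let $A$ be a discrete valuation ring with uniformizer $\varpi$ and residue field $\kappa$ of characteristic different from $2$. Let $\cX,\cY$ be free $A$-modules of ranks $h+1$ and $h$, with reductions $X,Y$. Let $M:\cX\to\cY$ have cokernel $\bigoplus_{i=1}^hA/\varpi^{e_i}$, where $e_1\ge\dots\ge e_h\ge1$, and put $s_j=e_{j+1}+\dots+e_h$.

Then every coset of an ample subgroup $\cN\subseteq\Hom(X,Y)$ contains an element $\beta$ with the following property. If $\cM=M+xN_1+x^2N_2+\cdots$ and $N_1$ reduces to $\beta$, then the maximal minors of $\cM$ generate the ideal
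$$
(\varpi^{s_0},\ \varpi^{s_1}x,\ \dots,\ \varpi^{s_{h-1}}x^{h-1},\ x^h)\subseteq A[[x]].
$$
In particular $\Coker\cM$ has finite length and $\beta$ is surjective.
\end{maintheorem}

\subsection{Arithmetic applications}
We say that $\RES$ holds if:
\begin{enumerate}
\item[(a)] $\oT$ is absolutely irreducible;
\item[(b)] some element of $G_{\Q(\mu_p)}$ has no eigenvalue $1$ on $\oT$;
\item[(c)] $H^1(\Gal(\Q(\oT,\mu_p)/\Q),-)$ vanishes on $\oT$ and on $\oT^*(1)$;
\item[(d)] there is no nonzero equivariant \emph{symmetric} pairing $\oT\times\oT\to\F(1)$.
\end{enumerate}
In rank two, (a) implies (b) and (c). It also implies (d), unless $\oT\otimes\overline\F$ is induced from a real quadratic field whose character is $(\det\oT)(-1)$ (Lemma \ref{lem:ranktwo}).

\begin{maintheorem}\label{main2}
Let $R$ be a normal domain and let $T$, of any rank, satisfy $\RES$. Let $\{\bz_n\}$ be an Euler system of depth one with $\bz_1\ne0$. Then $\Sha^2_\Sigma(W)$ is a torsion $R$-module and
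$$
\Char_R\big(H^1(G_\Sigma,W)/R\bz_1\big)\subseteq\Char_R\big(\Sha^2_\Sigma(W)\big).
$$
\end{maintheorem}

With three primes we need no residual condition.

\begin{maintheorem}\label{main3}
Let $R$ be a normal domain with field of fractions $K$. Suppose that:
\begin{enumerate}
\item[\rm(i)] $T\otimes K$ is absolutely irreducible and $T^+$ has rank one;
\item[\rm(ii)] some element of $G_{\Q(\mu_{p^\infty})}$ has no eigenvalue $1$ on $T\otimes K$.
\end{enumerate}
Let $\{\bz_n\}$ be an Euler system of depth three with $\bz_1$ non-torsion. Then $\Sha^2_\Sigma(W)$ is a torsion $R$-module and
$$
\Char_R\big(H^1(G_\Sigma,W)/R\bz_1\ \oplus\ (T^*)_{G_\Q}\big)\subseteq\Char_R\big(\Sha^2_\Sigma(W)\big).
$$
If $\oT$ is absolutely irreducible and $H^1(G_\Sigma,W)/R\bz_1$ is torsion, depth two suffices.
\end{maintheorem}

In rank two, (ii) follows from (i), and $(T^*)_{G_\Q}=0$ if $\oT$ is irreducible. So \eqref{eq:OS} holds without the factor $P^k$, without the Cohen--Macaulay condition, without hypotheses (iii), (iv), (vi) of \cite[Main Theorem 4]{OS}, and already in depth two.

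The last theorem shows that the bound is attained, and it treats rings which need not be normal or reduced. Suppose that $\RES$ holds and that $T^+$ has rank one. Then $\mathbf R\Gamma(G_\Sigma,W)$ is represented by a complex $M:R^{h+1}\to R^h$ in degrees $1,2$. The signed maximal minors of $M$ form a class $\Delta\in H^1(G_\Sigma,W)$, well defined up to a unit.

\begin{maintheorem}\label{main4}
Suppose that $\RES$ holds, that $T^+$ has rank one, and that $H^2(\Q_v,W)=0$ for all $v\in\Sigma$. Let $\mathcal E_s$ be the set of bottom classes $\bz_1$ of Euler systems of depth $s$.
\begin{enumerate}
\item For every $R$ and every $s\ge2$, we have $\mathcal E_s=R\Delta$.
\item If $R$ is a domain, then also $\mathcal E_1=R\Delta$.
\item There is an example with $R$ Artinian in which $\mathcal E_1\ne R\Delta$.
\end{enumerate}
\end{maintheorem}

We do not know whether one prime always suffices in Main Theorem \ref{main3}.

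The closest earlier work is that of Xu \cite[Theorems I--III]{Xu}. He proves the bound from norm relations at single primes, without a big image hypothesis, over the localization $\cO[[t]]_{(\varpi)}$ of the cyclotomic Iwasawa algebra. At the other height-one primes he uses Rubin's theorem, and hence the whole Euler system. His method is to express a Bockstein map through Frobenius values of cochains and to vary it by commutators. He attributes these devices to a manuscript of OpenAI and to Fan and Wan \cite[\S\S1.5, 1.7]{Xu}, and we use the same devices in \S\ref{sec:tame}. In Xu's setting the residue field $\F((t))$ is infinite, the residual representation is not self-dual, the local $H^2$ vanish, and the available Bockstein maps are Zariski dense. All four properties can fail here. The new ingredients are Main Theorem \ref{main1}, which replaces density, the treatment of the local terms, and the passage to general rings in \S\ref{sec:ES}.

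For real abelian fields, Gras \cite{Gr} had observed that one auxiliary prime gives the exact order of the class group components, provided that the class group capitulates in the corresponding extension. Bullach and Burns \cite{BB} relate Euler systems to determinants over Gorenstein rings, and Sakamoto and Kurihara \cite{SK} do so over Iwasawa algebras; both use conductors with arbitrarily many prime factors. The papers \cite{BB,SK,Xu} allow other base fields and Euler systems of higher rank, which we do not consider. The inclusion $R\Delta\subseteq\mathcal E_s$ is the construction of Burns and Sano \cite{BS}. Ultrafilter limits over auxiliary primes were used for Euler systems in \cite{Sw,LZ}.

\subsection{Outline of the paper}
In \S\ref{sec:alg} we prove Main Theorem \ref{main1} and a specialization lemma. In \S\ref{sec:coh} we set up the cohomology of limits of Galois representations. In \S\ref{sec:tame} we compute the effect of one auxiliary prime. In \S\ref{sec:ES} we prove Main Theorems \ref{main2}, \ref{main3} and \ref{main4}. In \S\ref{sec:IMC} we give an application to Hida deformations.

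\section{Deformations of matrices and specialization}\label{sec:alg}

\subsection{Preliminary lemmas}
For an $h\times(h+1)$ matrix $\cM$, let $\Delta(\cM)\in\Ker\cM$ be the vector of signed maximal minors, and let $I(\cM)$ be the ideal which they generate. The following is part of the Hilbert--Burch theorem.

\begin{lemma}\label{lem:HB}
Let $\cM$ be an $h\times(h+1)$ matrix over a Noetherian ring $S$. If $I=I(\cM)$ is the unit ideal or contains a regular sequence of length two, then $\Ker\cM=S\,\Delta(\cM)$.
\end{lemma}

\begin{proof}
For $y\in\Ker\cM$, Cramer's rule gives $\Delta_iy_j=\Delta_jy_i$. Since $I$ has zero annihilator, $\Delta_i\mapsto y_i$ is a well-defined map $I\to S$. It is multiplication by an element of $S$, because $\operatorname{Ext}^1_S(S/I,S)=0$.
\end{proof}

The next lemma is a form of the combinatorial Nullstellensatz \cite{Al}.

\begin{lemma}\label{lem:diff}
Let $f$ be a homogeneous polynomial on a vector space over a field $\kappa$ of characteristic different from $2$, and let $\cN$ be an additive subgroup. Suppose that, for some $\nu_1,\dots,\nu_m\in\kappa\cN$, the polynomial $f(\sum t_i\nu_i)$ contains a monomial whose exponents are all at most $2$. Then $f$ takes a nonzero value on every coset of $\cN$.
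\end{lemma}

\begin{proof}
Let $D=\deg f$. The iterated derivative $\partial_{u_1}\cdots\partial_{u_D}f\in\kappa$ is multilinear in the directions $u_i$. By hypothesis it is nonzero for some $u_i\in\kappa\cN$, hence for some $u_i\in\cN$. For any $\beta$ it is equal to the iterated difference $\sum_{J\subseteq\{1,\dots,D\}}(-1)^{D-|J|}f(\beta+\sum_{i\in J}u_i)$.
\end{proof}

\subsection{Proof of Main Theorem \ref{main1}}
Fix $Z$ as in the definition of ampleness.

\emph{Step 1.} We construct bases $\xi_1,\dots,\xi_{h+1}$ of $\cX^*$ and $y_1,\dots,y_h$ of $\cY$ such that $(\bar\xi_a,\bar y_a)\in Z$ for $a\le h$, and such that for $0\le j\le h$
\begin{equation}\label{eq:minor}
\text{the minor of $M$ with rows $j+1,\dots,h$ and columns $j+2,\dots,h+1$ has valuation $s_j$.}
\end{equation}
The case $h=0$ is trivial. For $h>0$, choose bases $v_0,\dots,v_h$ of $\cX$ and $u_1,\dots,u_h$ of $\cY$ with $Mv_0=0$ and $Mv_i=\varpi^{e_i}u_i$. A vector space is not the union of two proper subspaces. So there is $(\xi,y)\in Z$ such that $\xi(\bar v_0)$ and the $\bar u_1$-coordinate of $y$ are both nonzero. Lift it to $(\xi_1,y_1)$.

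Now $\Ker\xi_1$ is a complement of $Av_0$, so $M(\Ker\xi_1)=M(\cX)$. This gives \eqref{eq:minor} for $j=0$. The module $\cY/Ay_1$ is free on $u_2,\dots,u_h$. Since $e_1$ is the largest exponent, the image of $M(\cX)$ in it is spanned by the $\varpi^{e_i}u_i$ with $i\ge2$. We apply induction to $\Ker\xi_1\to\cY/Ay_1$ and the image of $Z$. We then lift the resulting bases so that the reductions of the pairs $(\xi_a,y_a)$ lie in $Z$.

\emph{Step 2.} Write $\cM=M+xN(x)$. For an $h\times(h+1)$ matrix $N$, and for $1\le i\le h+1$ and $0\le j\le h$, put
$$
\Theta_{ij}(N)=\sum_{I,J}\pm\,\varpi^{-s_j}\det M_{I^c,(J\cup\{i\})^c}\,\det N_{I,J}.
$$
Here $I$ is a set of $j$ rows, $J$ is a set of $j$ columns with $i\notin J$, and the signs are those of the Laplace expansion. All minors of $M$ of size $h-j$ are divisible by $\varpi^{s_j}$, so $\Theta_{ij}$ has coefficients in $A$. The minor of $\cM$ omitting column $i$ is $\sum_j\Theta_{ij}(N(x))\,\varpi^{s_j}x^j$.

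Let $f$ be the reduction of $\det(\Theta_{ij})$ modulo $\varpi$. It is a homogeneous polynomial on $\Hom(X,Y)$. If $f(\beta)\ne0$, then the matrix $(\Theta_{ij}(N(x)))$ is invertible over $A[[x]]$, and $I(\cM)$ is the asserted ideal.

\emph{Step 3.} By Step 1, $\kappa\cN$ contains $\bar\xi_a\otimes\bar y_a$ and $\bar\xi_a\otimes\bar y_b+\bar\xi_b\otimes\bar y_a$ for $a,b\le h$. So it contains every matrix made of a symmetric block $(n_{ab})_{a,b\le h}$ and a zero last column. Restrict $f$ to these matrices and give $n_{ab}$ the weight $a+b$.

The term $(I,J)$ of $\Theta_{ij}$ has weight at least $(j+1)^2-i$. Equality holds only if $I=\{1,\dots,j\}$ and $J\cup\{i\}=\{1,\dots,j+1\}$. The terms with equality therefore form a triangular matrix. By \eqref{eq:minor}, its diagonal entries (those with $i=j+1$) reduce to nonzero multiples of $\delta_j=\det(n_{ab})_{a,b\le j}$. Hence the part of $f$ of lowest weight is a nonzero multiple of $\delta_1\cdots\delta_h$.

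Next give $n_{ab}$ the weight $ab$. By the rearrangement inequality, the antidiagonal is the only term of lowest weight in $\delta_j$. So $\delta_1\cdots\delta_h$ contains $\prod_{a+b\le h+1}n_{ab}$ with coefficient $\pm1$. (This use of antidiagonals is familiar from Frobenius splitting \cite{Kn}.) Each variable $n_{ab}=n_{ba}$ occurs at most twice in this monomial, so Lemma \ref{lem:diff} provides $\beta$.

Finally, the image of $I(\cM)$ in $\kappa[[x]]$ is $(x^h)$, so some maximal minor of $\beta$ is nonzero. \qed

\subsection{Specialization to discrete valuation rings}
A \emph{point} of $R$ is a local homomorphism from $R$ to a complete discrete valuation ring $\cO$ with finite residue field. The following valuative criterion takes the place of the specialization method of \cite{OS}.

\begin{lemma}\label{lem:spec}
Let $R$ be a domain of positive dimension and let $0\ne f\in R$.
\begin{enumerate}
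\item There is a point at which $f$ does not vanish.
\item Let $R$ be normal and let $I,J$ be ideals with $I\cO\subseteq J\cO$ at all such points. Then $I_\fp\subseteq J_\fp$ for every height-one prime $\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $f\in\fm$. Consider any complete Noetherian local ring with finite residue field and a non-nilpotent element of its maximal ideal. A prime which is maximal among those avoiding this element has a one-dimensional quotient, and the normalization of the quotient gives a point. This proves (1).

For (2), suppose that $a\in I$ does not lie in $J_\fp$. Then $a^{-1}J\subseteq\fp R_\fp$, so $S=R[a^{-1}J]$ has a maximal ideal with residue field $\F$ containing $\fm$ and $a^{-1}J$. The element $af$ is a nonzero divisor in the completion of $S$ at this ideal. We obtain a point at which $af\ne0$ and $J\cO\subseteq a\fm_\cO$, a contradiction.
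\end{proof}

\section{Galois cohomology of families}\label{sec:coh}

\subsection{Limits of cochain complexes}
Fix a non-principal ultrafilter on the positive integers; ``almost all $k$'' refers to it. Fix also a generator of $\Z_p(1)$.

\begin{definition}
A \emph{family} $\bW$ over $R$ consists of the following data for each $k\ge1$:
\begin{enumerate}
\item[-] a finite quotient $R_k=R/\mathfrak a_k$ with $p^k\in\mathfrak a_k\subseteq\fm^k$;
\item[-] a set of primes $\Sigma_k=\{v_k\}_v$ containing $p$, indexed by a finite set independent of $k$, with a decomposition group $G_{v_k}$ for each member;
\item[-] a continuous action of $G_{\Sigma_k}$ on $W_k=R_k^m$, whose reduction $\oW$ modulo $\fm$ is independent of $k$ as a representation of $G_\Q$.
\end{enumerate}
The \emph{constant family} of $W$ has $R_k=R/\fm^k$, $\Sigma_k=\Sigma$ and $W_k=W/\fm^kW$.
\end{definition}

The modules $W_k^*(1)$ and $R_k(1)$ form families $\bW^*(1)$ and $\mathbf 1(1)$. Let $\Pi=\prod_kR_k$. The limit along the ultrafilter is a ring homomorphism $\Pi\to R$. For an $R$-algebra $A$ we use continuous inhomogeneous cochains to define
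$$
C(\bW,A)=\Big(\prod_kC^\bullet(G_{\Sigma_k},W_k)\Big)\otimes_\Pi A,\qquad
C_v(\bW,A)=\Big(\prod_kC^\bullet(G_{v_k},W_k)\Big)\otimes_\Pi A.
$$
Let $C_c^i=C^i\oplus\bigoplus_vC_v^{i-1}$, with $\partial(a,b)=(\partial a,\res a-\partial b)$. We denote the cohomology groups by $H^i$, $H^i_v$, $H^i_c$, and we omit $\bW$ when it is clear. Put
$$
L(A)=\bigoplus_vH^2_v(A),\qquad \Sha^2(A)=\Ker\big(H^2(A)\to L(A)\big).
$$

Chain maps, homotopies and cup products given for every $k$ pass to these limits. The abstract group $\cG=\prod_kG_\Q$ acts on $W_A=C^0(\bW,A)=A^m$. An element of $C^i(\bW,A)$ defines a function $\cG^i\to W_A$, compatibly with differentials and cup products.

\begin{proposition}\label{prop:limit}
Let $A$ be an $R$-algebra and let $\kappa$ be an $R$-algebra which is a field.
\begin{enumerate}
\item $C(R)$, $C_v(R)$ and $C_c(R)$ are homotopy equivalent to complexes of finite free $R$-modules in degrees $[0,2]$, $[0,2]$ and $[1,3]$. Moreover
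$$\dim H^1(\kappa)-\dim H^0(\kappa)-\dim H^2(\kappa)=\dim\oW^-.$$
\item The map $H^1(\kappa)\to H^1(\cG,W_\kappa)$ is injective.
\item For every $\sigma\in\prod_kG_{v_k}$, the module $H^2_v(A)$ is a quotient of $W_A(-1)/(\sigma-1)$.
\item The local invariants give an exact sequence $0\to H^2(\mathbf 1(1),\kappa)\to\bigoplus_v\kappa\xrightarrow{\rm sum}\kappa\to0$.
\item $H^i_c(\bW,\kappa)$ is dual to $H^{3-i}(\bW^*(1),\kappa)$ under
$$
\langle(a,b),d\rangle=\sum_v\inv_v(b_v\cup d-\varepsilon),
$$
where $\varepsilon\in C^2(\mathbf 1(1),\kappa)$ is any cochain with $\partial\varepsilon=a\cup d$.
\item For the constant family, the three complexes over $R$ compute the usual continuous cohomology of $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
At level $k$ the cochain modules are flat, hence free, over the Artinian ring $R_k$. A bounded below complex of free $R_k$-modules is the direct sum of a contractible complex and a minimal one, whose differentials vanish modulo $\fm$. The ranks of the minimal complex are the dimensions of the cohomology groups of $\oW$. These are bounded independently of $k$, because $|\Sigma_k|$ is constant (see \eqref{eq:loc} below), and they vanish outside the stated degrees. The product of the minimal complexes is thus a complex of finite projective $\Pi$-modules. Together with Tate's Euler characteristic formula, this gives (1).

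Let $F_k\subseteq C^1(G_{\Sigma_k},W_k)$ be a direct summand of bounded rank containing the coboundaries and the degree one term of the minimal complex. Evaluation at a suitable bounded number of group elements is injective on $F_k/\fm F_k$, hence split injective on $F_k$. So an element of $(\prod F_k)\otimes_\Pi\kappa$ is determined by its function on $\cG$. This gives (2).

Cohomology in the top degree commutes with products and base change. So (3) follows from local duality. Likewise (4) follows from the description of the Brauer group of $\Q$ and the triviality of its class group.

For (5), cup product and the sum of the invariants give a map from the minimal model of $C_c^\bullet(W_k)$ to the $R_k$-dual of that of $C^\bullet(W_k^*(1))$, shifted by $3$. It is an isomorphism modulo $\fm$ by Poitou--Tate duality for $\oW$ (see \cite[Chapter 5]{Ne}). Hence it is an isomorphism, and we pass to the limit.

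For (6), we use that the continuous cochain complexes of $W$ are perfect and commute with base change \cite[Proposition 1.6.5]{FK}. If $P$ is a finite free model, the map from $P\otimes R_k$ to the complex of level $k$ is a quasi-isomorphism. By the first paragraph it is a homotopy equivalence, and so is its limit.
\end{proof}

In particular, $H^2(A)$ and $L(A)$ commute with base change, and we have an exact sequence
\begin{equation}\label{eq:PT}
0\to\Sha^2(A)\to H^2(A)\to L(A)\to H^3_c(A)\to0.
\end{equation}

\subsection{Auxiliary primes}
An \emph{auxiliary sequence} $\bl$ is a sequence of primes $\ell_k\notin\Sigma_k$ with $\ell_k\equiv1\pmod{p^k}$, together with decomposition groups and arithmetic Frobenius elements $\Fr=(\Fr_{\ell_k})\in\cG$. Let $\chi_k:G_\Q\to\Z/p^k$ be the surjective character of conductor $\ell_k$, scaled so that
\begin{equation}\label{eq:norm}
\inv_{\ell_k}(\chi_k\cup\psi)=\psi(\Fr_{\ell_k})\quad\text{for all unramified }\psi\in H^1(\Q_{\ell_k},\Z/p^k(1)).
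\end{equation}
We call $\bl$ \emph{split} if every member of $\Sigma_k$ is a $p^k$-th power modulo $\ell_k$. Equivalently, $\chi_k$ vanishes on every $G_{v_k}$.

The \emph{twist} $\bW_{\bl}$ is the family over $R[[x]]$ with rings $R_k[x]/((1+x)^{p^k}-1)$, sets $\Sigma_k\cup\{\ell_k\}$, and representations $W_k\otimes(1+x)^{\chi_k}$. We regard $R$ as an $R[[x]]$-algebra by $x\mapsto0$.

For a prime $\ell\notin\Sigma$ there is the standard localization triangle
\begin{equation}\label{eq:loc}
\mathbf R\Gamma(G_\Sigma,W)\to\mathbf R\Gamma(G_{\Sigma\cup\{\ell\}},W)\to\big[W(-1)\xrightarrow{1-\Fr_\ell}W(-1)\big],
\end{equation}
with the last complex in degrees $1,2$. Applying it at each level, we see that the cone of inflation $C(\bW,R)\to C(\bW_{\bl},R)$ is homotopy equivalent to $1-\Fr:W_R\to W_R$ in degrees $1,2$. Put
$$
E(\bl)=\det(1-\Fr\mid W_R)\in R.
$$
Inflation is a homotopy equivalence over every $R$-algebra in which $E(\bl)$ is a unit.

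\begin{definition}
A \emph{lift} of $z\in H^1(\bW,R)$ is a class in $H^1(\bW_{\bl},R[[x]])$ whose image in $H^1(\bW_{\bl},R)$ is the inflation of $E(\bl)z$. Every class has \emph{depth} $0$. A class has depth $s+1$ if it has a lift of depth $s$ for every $\bl$.
\end{definition}

\section{Deformation at one auxiliary prime}\label{sec:tame}

\subsection{Good fields}
Let $\Omega_k=\Q(\mu_{p^\infty},\,v^{1/p^\infty}:v\in\Sigma_k)$ and let $\cG_1=\prod_kG_{\Omega_k}$, a normal subgroup of $\cG$.

\begin{definition}
Let $\kappa$ be an $R$-algebra which is a field, and put $V=W_\kappa$ and $V'=V^*(1)$. We call $\kappa$ \emph{good} for $\bW$ if:
\begin{enumerate}
\item[(G1)] $V$ is absolutely irreducible and has no nonzero symmetric $\cG$-equivariant pairing with values in $\kappa(1)$;
\item[(G2)] some $g\in\cG_1$ has no eigenvalue $1$ on $V$;
\item[(G3)] there is a normal subgroup $\cG_0$ of $\cG$, contained in $\cG_1$ and acting trivially on $V$, such that restriction to $\cG_0$ is injective on $H^1(\bW,\kappa)$ and on $H^1(\bW^*(1),\kappa)$.
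\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item If $\RES$ holds, every finite extension of $\F$ is good for every family with residual representation $\oT^*(1)$.
\item Let $\bW$ be obtained from the constant family by successive twists with variables $x_1,\dots,x_j$. If $T\otimes_R\kappa$ is absolutely irreducible and some $x_i$ is nonzero in $\kappa$, then $\kappa$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $\kappa=\F$. Condition (G1) follows from (a) and (d). Let $g$ be the prime-to-$p$ part of an element as in (b). It has the same eigenvalues, and it fixes $\Omega_k$ because $\Omega_k/\Q(\mu_p)$ is pro-$p$. This gives (G2).

Conjugation by $g$ is trivial on $\Gal(\Omega_k(\oT)/\Q(\oT,\mu_p))$, so this group has no nonzero equivariant homomorphism to $\oW$ or $\oT$. By (c) and inflation-restriction, restriction to $\Omega_k(\oT)$ is injective on $H^1(G_{\Sigma_k},\oW)$ and on $H^1(G_{\Sigma_k},\oT)$. The groups in (G3) are the ultraproducts of these, so we take $\cG_0=\prod_kG_{\Omega_k(\oT)}$.

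(2) Let $\tau=(\tau_k)$ consist of inertia elements at the primes of the $i$-th sequence, with $\chi_k(\tau_k)=1$. Then $\tau$ acts on $V$ by $1+x_i$ and fixes $\mu_{p^\infty}$. A complex conjugation $\iota$ acts by $-1$ on $\Gal(\Omega_k/\Q(\mu_{p^\infty}))$, so $g=\tau\iota\tau\iota^{-1}$ lies in $\cG_1$. It acts on $V$ by the scalar $t=(1+x_i)^2$ and on $V'$ by $t^{-1}$. Since $t^2-1$ is $x_i$ times a unit, we have $t^2\ne1$ in $\kappa$. This gives (G1) and (G2).

Let $\cG_0$ be the normal subgroup generated by the commutators $[g,\gamma]$ with $\gamma\in\cG$. If a cocycle $c$ with values in $V$ vanishes on $\cG_0$, then $c(g\gamma)=c(\gamma g)$. This says that $(t-1)c(\gamma)=(\gamma-1)c(g)$, so $c$ is a coboundary. The same holds for $V'$, and (G3) follows from Proposition \ref{prop:limit}(2).
\end{proof}

For the rest of this section, $A$ is an $R$-algebra which is a discrete valuation ring or a field, and its residue field $\kappa$ is good for $\bW$.

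\subsection{Selmer complexes}
Choose a finite free model $P^0\to P^1\to P^2$ of $C_v(A)$, and let $U_v$ be its subcomplex $P^0\to\Ker(P^1\to P^2)$. It consists of free modules, and the cone of $U_v\to C_v(A)$ is quasi-isomorphic to $H^2_v(A)[-2]$. Put $U=\bigoplus_vU_v$ and, as in \cite{Ne},
$$
\tC=\Cone\Big(C(A)\oplus U\to\bigoplus_vC_v(A)\Big)[-1].
$$
There are exact triangles
\begin{equation}\label{eq:tri}
\tC\to C(A)\to L(A)[-2],\qquad C_c(A)\to\tC\to U.
\end{equation}
By (G2), $V$ and $V'$ have no invariants, so $H^0(\kappa)=H^3_c(\kappa)=0$. The triangles then show that $\tC\otimes\kappa$ has cohomology only in degrees $1$ and $2$. So $\tC$ has a minimal model $M:\cX\to\cY$ in these degrees, and
$$
\Ker M=H^1(A),\qquad \Coker M=\Sha^2(A).
$$

Let $X=\cX\otimes\kappa$ and $Y=\cY\otimes\kappa$. The first triangle gives $X\subseteq H^1(\bW,\kappa)$. The second shows that $Y$ is the cokernel of $H^1(U\otimes\kappa)\to H^2_c(\kappa)$. Thus $Y^*$ consists of the classes $d\in H^1(\bW^*(1),\kappa)$ with $\inv_v(u\cup d)=0$ for all $v$ and all $u\in H^1(U_v\otimes\kappa)$.

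Every $c\in X$ comes locally from $H^1(U_v\otimes\kappa)$. By Proposition \ref{prop:limit}(4), it follows that $c\cup d=0$ for $c\in X$ and $d\in Y^*$. We choose representing cocycles for bases of $X$ and $Y^*$, and cochains $\phi_{c,d}\in C^1(\mathbf 1(1),\kappa)$ with $\partial\phi_{c,d}=c\cup d$. We extend these choices linearly in $c$ and in $d$. For $g$ as in (G2), define $\beta_g\in\Hom(X,Y)$ by
$$
\langle\beta_g(c),d\rangle=\phi_{c,d}(g)+\big\langle c(g),\,g(g-1)^{-1}d(g)\big\rangle.
$$

The chosen cochains are linear combinations of finitely many sequences of locally constant functions. For each $k$, take a finite Galois extension of $\Q$ through which these functions and the action on $W_k$ factor, and which contains $\mu_{p^k}$ and the $p^k$-th roots of the members of $\Sigma_k$. By the Chebotarev theorem, we can choose $\ell_k$ so that $\Fr_{\ell_k}$ agrees with $g_k$ on this extension. We then say that $\bl$ \emph{represents} $g$. Such a sequence is split, and $E(\bl)\in A^\times$.

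For split $\bl$ and the original indices $v$, the map $C_v(\bW,A)\otimes_AA[[x]]\to C_v(\bW_{\bl},A[[x]])$ is a homotopy equivalence. So we can form $\tC_{\bl}$ from $C(\bW_{\bl},A[[x]])$ and $U\otimes_AA[[x]]$ as above, with no condition at $\bl$. It fits into a triangle
\begin{equation}\label{eq:tri2}
\tC_{\bl}\to C(\bW_{\bl},A[[x]])\to L(A)\otimes_AA[[x]][-2].
\end{equation}

\begin{proposition}\label{prop:bock}
If $\bl$ represents $g$, then $\tC_{\bl}$ has a model $\cM=M+xN_1+\cdots:\cX[[x]]\to\cY[[x]]$ in which $N_1$ reduces to $\beta_g$. Moreover $\Ker\cM=H^1(\bW_{\bl},A[[x]])$.
\end{proposition}

\begin{proof}
Since $E(\bl)$ is a unit, inflation $\tC\to\tC_{\bl}/x$ is a homotopy equivalence. So a minimal model of $\tC_{\bl}$ has the stated shape, and its kernel is given by \eqref{eq:tri2}. The reduction of $N_1$ is the Bockstein map $\beta:X\to Y$ of $\tC_{\bl}\otimes\kappa[x]/(x^2)$. Modulo $x^2$ the twisted differential on global cochains is $\partial+x\,\chi\cup(-)$, where $\chi=(\chi_k)$. Hence $\beta(c)$ is represented by the global cocycle $\chi\cup c$, with all local components zero.

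As inflation is a quasi-isomorphism, we can write $a=\chi\cup c+\partial f$ with a cocycle $a\in C^2(\bW,\kappa)$ and a cochain $f\in C^1(\bW_{\bl},\kappa)$. Then $\beta(c)$ is the image of $(a,\res f)\in H^2_c(\bW,\kappa)$. Let $d\in Y^*$, put $\phi=\phi_{c,d}$, and choose $\varepsilon$ as in Proposition \ref{prop:limit}(5). Then
$$
\eta=f\cup d-\chi\cup\phi-\varepsilon
$$
is a $2$-cocycle for the sets $\Sigma_k\cup\{\ell_k\}$. Since $\chi$ vanishes at the original indices $v$, parts (5) and (4) of Proposition \ref{prop:limit} give
$$
\langle\beta(c),d\rangle=\sum_v\inv_v\eta=-\inv_{\bl}\eta.
$$

The restrictions of $a,c,d,\phi,\varepsilon$ at $\bl$ lie in the limit of the unramified cochain complexes. This limit is homotopy equivalent to the two-term complex given by $\Fr-1$. In it we have $d=\partial w$, where $w=(g-1)^{-1}d(g)$. So $f\cup d$ differs from $\partial f\cup w$ by a coboundary, and $\eta$ is cohomologous at $\bl$ to
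$$
(a\cup w-\varepsilon)-\chi\cup(\phi+c\cup w).
$$
The first bracket is an unramified $2$-cocycle, hence a coboundary. The second is an unramified $1$-cocycle. By \eqref{eq:norm}, $-\inv_{\bl}\eta=\phi(g)+\langle c(g),gw\rangle$, as required.
\end{proof}

\subsection{Variation of the Bockstein map}
For $\sigma,\sigma'\in\cG_0$, define $\nu(\sigma,\sigma')\in\Hom(X,Y)$ by
$$
\langle\nu(\sigma,\sigma')c,d\rangle=\langle c(\sigma'),d(\sigma)\rangle-\langle c(\sigma),d(\sigma')\rangle.
$$
Let $\cN$ be the additive group generated by these maps.

\begin{lemma}\label{lem:ample}
For $g$ as in {\rm(G2)}, we have $\beta_{[\sigma,\sigma']g}=\beta_g+\nu(\sigma,\sigma')$. The group $\cN$ is ample. If $V\not\cong V'$, it spans $\Hom(X,Y)$.
\end{lemma}

\begin{proof}
For $\gamma\in\cG_0$ and $\gamma'\in\cG$, the relation $\partial\phi=c\cup d$ reads
$$
\phi(\gamma\gamma')=\phi(\gamma)+\phi(\gamma')-\langle c(\gamma),d(\gamma')\rangle.
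$$
The cocycles $c$ and $d$ vanish on $\gamma=[\sigma,\sigma']$. So replacing $g$ by $\gamma g$ adds $\phi(\gamma)=\phi(\sigma\sigma')-\phi(\sigma'\sigma)$ to $\langle\beta_g(c),d\rangle$. This is the first assertion.

Evaluation of cocycles is an equivariant homomorphism $\cG_0\to(X^*\otimes V)\oplus(Y\otimes V')$. Let $\mathcal Z$ be the $\kappa$-span of its image. By absolute irreducibility and (G3), $\mathcal Z$ projects onto both summands. The formula for $\nu$ extends to a $\kappa$-bilinear map on $\mathcal Z\times\mathcal Z$, whose values span $\kappa\cN$. If $V\not\cong V'$, then $\mathcal Z$ is the whole direct sum, and $\kappa\cN=X^*\otimes Y$.

If $V\cong V'$, the resulting pairing on $V$ is alternating, by Schur's lemma and (G1). We have $\mathcal Z=Z\otimes V$ for a subspace $Z\subseteq X^*\oplus Y$ projecting onto both summands. For $(\xi,y)\in Z$, the value of $\nu$ on $(\xi,y)\otimes w$ and $(\xi,y)\otimes w'$ is $2\langle w',w\rangle\,\xi\otimes y$. So $\xi\otimes y\in\kappa\cN$.
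\end{proof}

Thus every element of $\beta_g+\cN$ occurs as the reduction of $N_1$ in Proposition \ref{prop:bock}.

\begin{theorem}\label{thm:key}
Let $A$ be a discrete valuation ring or a field, with good residue field.
\begin{enumerate}
\item If some class $z$ of depth one is nonzero in $H^1(A)$, then $\Sha^2(A)$ is torsion.
\item Suppose that $A$ is a discrete valuation ring, that $\Sha^2(A)$ is torsion, and that $H^1(A)$ has rank one. Then there is a split $\bl$ with $E(\bl)\in A^\times$ for which $I(\cM)$ is the ideal of Main Theorem \ref{main1}. Moreover, every class $z$ of depth one satisfies
$$
\len\Sha^2(A)\le\len\big(H^1(A)/Az\big).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $z$ as a nonzero multiple of a primitive vector $w\in\cX$. If $\Coker M$ is not torsion, there is a primitive $u\in\cY^*$ with $uM=0$. Some $(\xi,y)\in Z$ has $\xi(\bar w)\ne0$ and $\bar u(y)\ne0$, so $\beta\mapsto\bar u\beta\bar w$ does not vanish on $\cN$. We can therefore choose $\bl$ so that $uN_1w$ is a unit. A lift of $z$ gives an element $E(\bl)z+xw_1+\cdots$ of $\Ker\cM$. Then $E(\bl)N_1z+Mw_1=0$, and applying $u$ gives a contradiction.

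(2) The sequence $\bl$ exists by Lemma \ref{lem:ample}, Main Theorem \ref{main1} and Proposition \ref{prop:bock}. By Lemma \ref{lem:HB}, a lift of $z$ is a multiple of $\Delta(\cM)$. Setting $x=0$ gives $z\in A\,\Delta(M)=\varpi^{s_0}H^1(A)$, and $s_0=\len\Sha^2(A)$.
\end{proof}

\section{Euler system theory in bounded depth}\label{sec:ES}

\subsection{Euler systems of finite depth}
Put $P_\ell(t)=\det(1-\Fr_\ell^{-1}t\mid T)$ for $\ell\notin\Sigma$.

\begin{definition}\label{def:ES}
An \emph{Euler system of depth $s$} is a collection of classes $\bz_n\in H^1(\Q(\mu_n),W)$, where $n$ runs over the square-free positive integers prime to $\Sigma$ with at most $s$ prime factors. We require that $\bz_n$ be unramified outside $\Sigma$ and $n$, and that
$$
\Cor_{\Q(\mu_{n\ell})/\Q(\mu_n)}\bz_{n\ell}=P_\ell(\Fr_\ell^{-1})\,\bz_n
$$
whenever $\ell$ is prime and $n\ell$ is such an integer.
\end{definition}

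An Euler system in the sense of \cite[Definition 5.1]{OS} gives one of every depth. From now on $\bW$ is the constant family, unless we say otherwise.

\begin{lemma}
The bottom class of an Euler system of depth $s$ has depth $s$ in $H^1(\bW,R)$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, $\bz_n$ is a class over $\Q$ with coefficients in $W_{(n)}=W\otimes R[\Gal(\Q(\mu_n)/\Q)]$. Here $G_\Q$ acts on the group ring by the inverse of the tautological character. Corestriction corresponds to the projection of group rings, and $P_\ell(\Fr_\ell^{-1})=\det(1-\Fr_\ell\mid W_{(n)}(-1))$. After $j\le s$ twists, the representation of level $k$ is a base change of $W_{(n_k)}$, where $n_k$ is the product of the $j$ auxiliary primes of level $k$. The images of the $\bz_{n_k}$ define a class in the limit. By the norm relations, these classes are successive lifts.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
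Let $T$ have rank two.
\begin{enumerate}
\item If $T\otimes\kappa$ is absolutely irreducible for a field $\kappa$, then some element of $G_{\Q(\mu_{p^\infty})}$ has no eigenvalue $1$ on it.
\item In $\RES$, {\rm(a)} implies {\rm(b)} and {\rm(c)}. If {\rm(a)} holds and {\rm(d)} fails, then $\oT\otimes\overline\F$ is induced from a real quadratic field with character $(\det\oT)(-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the commutator subgroup of the image, which lies in $SL_2$, is unipotent. Its fixed space is then nonzero and Galois stable. So the image is abelian, a contradiction.

(2) Condition (b) follows from (1). Condition (c) is clear if the group has order prime to $p$. Otherwise its elements of order $p$ fix $\mu_p$ and generate an irreducible subgroup of $SL_2(\F)$. By Dickson's classification this subgroup contains $-1$, which forces the vanishing in (c). If (d) fails, Galois permutes the two isotropic lines of the pairing through the character $(\det\oT)(-1)$. Complex conjugation multiplies the pairing by $-1$. So it is a non-scalar involution and has determinant $-1$. The character is therefore even.
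\end{proof}

\subsection{Euler system bound from one prime}

\begin{proof}[Proof of Main Theorem \ref{main2}]
If $R=\F$, this is Theorem \ref{thm:key}(1). So let $\dim R\ge1$. By $\RES$, the complex $C(R)$ has a finite free model in degrees $1,2$, and $H^3_c(R)=0$. Let $I\ne0$ be the ideal generated by the coordinates of $\bz_1$ in this model. Choose $0\ne f\in I$ such that $H^2(R)$ and $L(R)$ become free over $R[1/f]$.

Let $\cO$ be a point at which $f\ne0$. By Lemma \ref{lem:good}(1) and Theorem \ref{thm:key}(1), $\Sha^2(\cO)$ is torsion. By \eqref{eq:PT}, $H^2(R)$ and $L(R)$ have the same rank $r$, so $\Sha^2(R)$ is torsion. We have not used normality so far.

For the inclusion we may assume that $H^1(R)$ has rank one. Let $A$ be either a point at which $f\ne0$, or the localization of $R$ at a height-one prime. Then $H^1(A)$ is a saturated line in a free module, so $\len(H^1(A)/A\bz_1)=\len A/IA$. By \eqref{eq:PT},
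$$\Fitt_r H^2(A)=\Fitt_0\Sha^2(A)\cdot\Fitt_rL(A).$$
So the inequality $\len\Sha^2(A)\le\len(H^1(A)/A\bz_1)$ is equivalent to
$$
I\cdot\Fitt_r(L(R))\,A\subseteq\Fitt_r(H^2(R))\,A.
$$
It holds at the points by Theorem \ref{thm:key}(2), and hence at the height-one primes by Lemma \ref{lem:spec}.
\end{proof}

\subsection{Euler system bound without residual hypotheses}
In this subsection we assume (i) and (ii) of Main Theorem \ref{main3}. Consider the constant family, or one of its iterated twists, and a class $z$ in its $H^1$. To simplify notation we write $\bW$, $R$, $K$ for the family, its ring and the field of fractions. The ring is a normal domain. We call $z$ \emph{nondegenerate} if it is nonzero in $H^1(K)$ and $H^0(K)=H^2(K)=L(K)=0$. In this case $H^1(K)=Kz$, by the Euler characteristic formula. For a height-one prime $\fp$, consider the inequality
\begin{equation}\label{eq:B}
\len H^2(R)_\fp\le\len(H^1(R)/Rz)_\fp+\len L(R)_\fp.
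\end{equation}
By \eqref{eq:PT}, it is equivalent to
\begin{equation}\label{eq:B2}
\len\Sha^2(R)_\fp\le\len(H^1(R)/Rz)_\fp+\len H^3_c(R)_\fp.
\end{equation}

\begin{lemma}\label{lem:descent}
Let $z$ be nondegenerate, let $E(\bl)\ne0$, and let $z'$ be a lift of $z$. Then $z'$ is nondegenerate. If \eqref{eq:B} holds for $z'$ at all height-one primes $\fP\ne(x)$ of $R[[x]]$ contained in $(\fp,x)$, then it holds for $z$ at $\fp$.
\end{lemma}

\begin{proof}
A perfect complex $D$ over $R$ with torsion cohomology has a determinant $\lambda(D)\in K^\times/R^\times$, whose order at $\fp$ is $\sum_i(-1)^{i+1}\len H^i(D)_\fp$. It is multiplicative in triangles, and it commutes with specialization at primes where $D$ is acyclic \cite{KM}.

Let $D$ be the cone of $z:R[-1]\to C(\bW,R)$, and define $D'$ over $R[[x]]$ from $z'$ in the same way. Then $D'/x$ is the cone of the composite
$$
R[-1]\xrightarrow{E(\bl)}R[-1]\xrightarrow{z}C(\bW,R)\to C(\bW_{\bl},R).
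$$
The three cones have determinants $E(\bl)$, $\lambda(D)$ and $E(\bl)^{-1}$. So $D'$ is acyclic at $(x)$, and $\lambda(D')$ is a unit there which specializes to $\lambda(D)$.

Write $L(\bW_{\bl},R[[x]])=L'\oplus L_{\bl}$, where $L'$ is the sum over the original indices. Then $L'/xL'=L(R)$, so $L'$ is torsion. By Proposition \ref{prop:limit}(3), $L_{\bl}$ is killed by $x$ and by $E(\bl)$, so it is pseudo-null. Hence $z'$ is nondegenerate.

Let $a\in\Fitt_0(L')$. By hypothesis, $a\lambda(D')$ has no pole at any height-one prime of the normal ring $R[[x]]_{(\fp,x)}$, so it belongs to this ring. Setting $x=0$ gives $\Fitt_0(L(R))\lambda(D)\subseteq R_\fp$, which is \eqref{eq:B}.
\end{proof}

We return to the constant family. Put $R'=R[[x_1]]$ and $R''=R[[x_1,x_2]]$.

\begin{lemma}\label{lem:mu}
There are successive twists $\bW'=\bW_{\bl_1}$ and $\bW''=\bW'_{\bl_2}$, with $E(\bl_1)\ne0$ and $E(\bl_2)\ne0$, such that $L(\bW',R')$ is torsion and $H^2(\bW'',R'')$ vanishes at the prime $\fm R''$.
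\end{lemma}

\begin{proof}
The elements $g\in G_{\Q(\mu_{p^\infty})}$ with $\det(1-g\mid W)\ne0$ form a nonempty open set. For $v\in\Sigma$, the kernel of the Kummer character $G_{\Q(\mu_{p^\infty})}\to\Z_p(1)$ of $v$ is nowhere dense. Choose $g$ in the open set and outside these kernels. Choose $\bl_1$ so that its $k$-th Frobenius agrees with $g$ on $W_k$, on $\mu_{p^k}$ and on the $v^{1/p^k}$. Then $E(\bl_1)\ne0$, and $a_v=\lim\chi_k(\Fr_v)\in\Z_p$ is nonzero for each $v\in\Sigma$.

Let $\F'/\F$ be a finite extension over which the composition factors $\oW_i$ of $\oW$ are absolutely irreducible. Let $\mathbf V_i$ be the twist by $\bl_1$ of the constant family of $\oW_i$, and put $\kappa=\F'((x_1))$. The elements $1+x_1$ and $(1+x_1)^{a_v}$ are not roots of unity, so $L(\mathbf V_i,\kappa)=0$ by Proposition \ref{prop:limit}(3). Likewise $L(\bW',\kappa)=0$, so $L(\bW',R')$ is torsion.

We apply \S\ref{sec:tame} to each $\mathbf V_i$ with $A=\kappa$. By the proof of Lemma \ref{lem:good}(2), $\kappa$ is good for all of them, with a common $\cG_0$ and a common element $g_0\in\cG_1$ acting by $t=(1+x_1)^2$. Here $X_i=H^1(\mathbf V_i,\kappa)$ and $Y_i=H^2(\mathbf V_i,\kappa)$, so $\dim X_i\ge\dim Y_i$. Let $\cN\subseteq\bigoplus_i\Hom(X_i,Y_i)$ be generated by the tuples $(\nu_i(\sigma,\sigma'))_i$.

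Replacing $\sigma$ by $(g_0\sigma g_0^{-1})(g_0^{-1}\sigma g_0)$ multiplies such a tuple by $t+t^{-1}$. So $\cN$ is a module over the infinite ring $\F_p[t+t^{-1}]$, and it is Zariski dense in $\kappa\cN$. Since $t\ne t^{-1}$, Lemma \ref{lem:ample} shows that $\kappa\cN$ projects onto each $\Hom(X_i,Y_i)$. Hence there is $\gamma\in[\cG_0,\cG_0]$ for which all the maps $\beta_{i,\gamma g_0}$ are surjective.

Let $\bl_2$ represent $\gamma g_0$ for all $i$ at once. The image of $E(\bl_2)$ in $\kappa$ is a power of $1-t$, so it is nonzero. By Proposition \ref{prop:bock}, $H^2((\mathbf V_i)_{\bl_2},\kappa((x_2)))=0$ for all $i$. The complex $C(\bW'',\kappa((x_2)))$ has a filtration whose graded pieces are the complexes of the $(\mathbf V_i)_{\bl_2}$, so its $H^2$ vanishes too. The kernel of $R''\to\kappa((x_2))$ is $\fm R''$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
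Take $\bl_1,\bl_2$ as in Lemma \ref{lem:mu}. Let $z'$ be a lift of $\bz_1$ of depth two, and let $z''$ be a lift of $z'$ of depth one.

Put $A=R'_{(x_1)}$, whose residue field is $K$. By (ii), $W\otimes K$ and $T\otimes K$ have no invariants. So $C(\bW',A)$ has a model in degrees $1,2$, and $H^3_c(\bW',A)=0$. The class $z'$ is a primitive vector in this model, since it reduces to $E(\bl_1)\bz_1\ne0$. The field of fractions of $R'$ is good by Lemma \ref{lem:good}(2), so $\Sha^2(\bW',R')$ is torsion by Theorem \ref{thm:key}(1). It follows that $z'$ is nondegenerate and generates $H^1(\bW',A)$. By Lemma \ref{lem:descent}, $z''$ is nondegenerate too.

Let $\fP$ be a height-one prime of $R''$. If $\fP\cap R\ne0$, then $\fP=(\fP\cap R)R''\subseteq\fm R''$, so $H^2(\bW'',R'')_\fP=0$. If $\fP\cap R=0$, its residue field is good by Lemma \ref{lem:good}(2), because $\fP$ cannot contain both $x_1$ and $x_2$. Theorem \ref{thm:key}(2) then applies to $R''_\fP$. In both cases \eqref{eq:B} holds for $z''$ at $\fP$. By Lemma \ref{lem:descent}, it holds for $z'$ at every height-one prime of $R'$.

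At the prime $(x_1)$, the inequality \eqref{eq:B2} says that $\Sha^2(\bW',A)=0$. So $H^2(\bW',A)\cong L(\bW',A)$. Reducing modulo $x_1$ and using $E(\bl_1)\ne0$, we get $H^2(\bW,K)\cong L(\bW,K)$. Hence $\Sha^2_\Sigma(W)$ is torsion.

For the inclusion we may assume that $H^1(G_\Sigma,W)/R\bz_1$ is torsion. The Euler characteristic formula and \eqref{eq:PT} then show that $\bz_1$ is nondegenerate. Lemma \ref{lem:descent} gives \eqref{eq:B2} for $\bz_1$ at every height-one prime. This is the assertion, because $H^3_c(R)\cong(T^*)_{G_\Q}$ by Poitou--Tate duality.

Finally, suppose that $\oT$ is absolutely irreducible, that $H^1(G_\Sigma,W)/R\bz_1$ is torsion, and that the depth is two. As before $\bz_1$ is nondegenerate, so $\Sha^2_\Sigma(W)$ is torsion. A lift $z'$ of depth one is nondegenerate. Every prime of $R'$ not containing $x_1$ has a good residue field, by Lemma \ref{lem:good}(2). We conclude by Theorem \ref{thm:key}(2) and Lemma \ref{lem:descent}.
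\end{proof}

\subsection{Euler systems over an arbitrary coefficient ring}
We assume the hypotheses of Main Theorem \ref{main4}, and we take the model $M$ to be minimal. For a twist with $E(\bl)$ a unit, all local $H^2$ still vanish, by Nakayama's lemma and Proposition \ref{prop:limit}(3). So the Selmer complexes of \S\ref{sec:tame} are equivalent to the complexes $C$ in what follows.

\begin{proof}[Proof of Main Theorem \ref{main4}, {\rm(1)} and {\rm(2)}]
We first recall the argument of \cite{BS} for $R\Delta\subseteq\mathcal E_s$. Let $\Q(n)$ be the maximal $p$-extension of $\Q$ in $\Q(\mu_n)$, with Galois group $G_n$. The cohomology of $W$ over $\Q(n)$, with ramification allowed at $\Sigma$ and $n$, is represented by a complex of the form $R[G_n]^{b+1}\to R[G_n]^b$. Its inverse determinant $D_n$ is free of rank one, and it maps to $H^1$ by the vector of maximal minors.

The last complex in \eqref{eq:loc} has two equal terms, so its determinant is canonically trivial. This gives a transitive system of surjections $D_{n\ell}\to D_n$. By \eqref{eq:loc}, the matrix of level $n\ell$ becomes block triangular over $R[G_n]$, with an extra block $1-\Fr_\ell$. Hence compatible generators of the $D_n$, which exist by compactness, map to classes satisfying the norm relations. We restrict these to $\Q(\mu_n)$ and divide by $[\Q(\mu_n):\Q(n)]$. The result is an Euler system whose bottom class generates $R\Delta$.

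(1) Let $\bz_1$ have depth two. Apply \S\ref{sec:tame} with $A=\F$. The coset $\beta_g+\cN$ contains a surjective map, by Main Theorem \ref{main1} applied to any matrix of the required shape over $\F[[t]]$. So there is $\bl_1$ with $E(\bl_1)\in R^\times$ and $H^2(\bW_{\bl_1},\F[[x_1]])\cong\F^h$. Now apply Theorem \ref{thm:key}(2) to $\bW_{\bl_1}$ with $A=\F[[x_1]]$, whose residue field is good by Lemma \ref{lem:good}(1). We obtain a second twist $\bW''$, again with unit Euler factor.

The complex $C(\bW'',R[[x_1,x_2]])$ has a model $\cM$ with constant term $M$, and the image of $I(\cM)$ in $\F[[x_1,x_2]]$ has finite colength. If $h>0$, this image contains a regular sequence of length two. Any lift of it to $I(\cM)$ is regular, because $R[[x_1,x_2]]$ is flat over $R$ \cite[Corollary to Theorem 22.5]{Mat}. By Lemma \ref{lem:HB}, an iterated lift of $\bz_1$ is a multiple of $\Delta(\cM)$. Setting $x_1=x_2=0$ gives $\bz_1\in R\Delta$.

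(2) Let $\bz_1\ne0$ have depth one. By the proof of Main Theorem \ref{main2}, $H^2(R)$ is torsion, so $\Delta\ne0$. We may assume $h>0$, and then $R\ne\F$. Choose a point $\cO$ at which $\Delta\ne0$, and take $\bl$ from Theorem \ref{thm:key}(2) with $A=\cO$. Then $E(\bl)\in R^\times$. The complex $C(\bW_{\bl},R[[x]])$ has a model $\cM$ with constant term $M$, and $I=I(\cM)$ generates an ideal of finite colength in $\cO[[x]]$.

In particular $I\not\subseteq\fm R[[x]]$, so $I$ contains a distinguished polynomial $F$, by Weierstrass preparation. The finitely generated $R$-module $R[[x]]/I$ becomes torsion over $\cO$. It is therefore killed by some nonzero $a\in R$. Since $R[[x]]/(F)$ is free over $R$, the sequence $F,a$ in $I$ is regular. Lemma \ref{lem:HB} again gives $\bz_1\in R\Delta$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main4}, {\rm(3)}]
Let $p=3$, let $\psi$ be the character of $\Q(\sqrt{257})$, and start with $\oT=\F_3(\psi)$ and $\Sigma=\{3,257\}$. This field has class number $3$, and its primes above $\Sigma$ are non-split and principal. So the hypotheses of the theorem hold, with $h=1$.

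The proof of (1) gives a family $\bW''$ over $\F_3[[x_1,x_2]]$ with $\cM=(a,b)$. The entries $a,b$ generate the maximal ideal, by Main Theorem \ref{main1}. Put
$$
R=\F_3[[a,b]]/(a^3,\,b^3,\,a^2b^2).
$$
This ring is finite. So for almost all $k$, the representation $W=W''_k\otimes R$ of $G_{\Sigma_k}$ satisfies the hypotheses of the theorem, and its cohomology is represented by $(a,b):R^2\to R$. Fix such a $k$ and replace $\Sigma$ by $\Sigma_k$. We have $\Delta=(b,-a)$.

The class $\bz_1=(ab^2,0)$ is killed by $\fm$. It does not lie in $R\Delta$: if $rb=ab^2$, then $r$ contains the monomial $ab$, and so $ra\ne0$. We claim that $\bz_1\in\mathcal E_1$. If $P_\ell(1)\in\fm$, take $\bz_\ell=0$.

If $P_\ell(1)$ is a unit, write $R[G_\ell]=R[x]/(x^{|G_\ell|})$. By \eqref{eq:loc}, the cohomology over $\Q(\ell)$ is represented by a matrix $(\tilde a,\tilde b)\equiv(a,b)\pmod x$, and corestriction is reduction modulo $x$. Lift $\tilde a,\tilde b$ to $\F_3[[a,b,x]]$, preserving this congruence. The quotient by $(\tilde a,\tilde b)$ is $\F_3[[x]]$, and $a,b$ map into its maximal ideal. Comparing valuations there, we obtain an identity
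$$
a^2b^2=x(ua^3+u'b^3)+y\tilde a+y'\tilde b\quad\text{in }\F_3[[a,b,x]].
$$
Thus $(y,y')$ defines a class over $\Q(\ell)$. At $x=0$ we have $a^2b^2=y(0)a+y'(0)b$ in $\F_3[[a,b]]$, so $(y(0),y'(0))$ differs from $(ab^2,0)$ by a multiple of $(b,-a)$. The last vector is the corestriction of $(\tilde b,-\tilde a)$. So $\bz_1$ is a corestriction from $\Q(\ell)$, and hence from $\Q(\mu_\ell)$.
\end{proof}

\section{Application to the Iwasawa main conjecture}\label{sec:IMC}

Let $\mathcal T$ be the nearly ordinary deformation attached to a Hida family $\mathbf f$, over $R=\mathbf I^{\mathrm{n.ord}}_{\mathbf f}$. We assume the conditions $(\mathbf{NOR})$, $(\mathbf{IRR})$ and $(\mathbf{FIL})$ of \cite[\S6]{OS}. They say that $R$ is normal, that the residual representation is absolutely irreducible, and that the ordinary filtration is by direct summands.

Let $L_p\in R$ be the two-variable $p$-adic $L$-function attached to a basis of modular symbols, and let $\Sel_\Q(\mathcal T)^{\mathrm{PD}}$ be the Pontryagin dual of Greenberg's Selmer group. We use the following facts from \cite[Theorem 7.1 and Lemma 7.2]{OS}. The Beilinson--Kato elements form an Euler system $\{\bz_n\}$ for $\mathcal T$. There is an injection $H^1_{/f}(\Q_p,W)\to R$ with pseudo-null cokernel which sends the localization of $\bz_1$ to $L_p$. Finally, there is an exact sequence
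$$
0\to H^1(G_\Sigma,W)/R\bz_1\to H^1_{/f}(\Q_p,W)/R\,\mathrm{loc}(\bz_1)\to\Sel_\Q(\mathcal T)^{\mathrm{PD}}\to\Sha^2_\Sigma(W)\to0.
$$

\begin{corollary}
Under $(\mathbf{NOR})$, $(\mathbf{IRR})$ and $(\mathbf{FIL})$, we have $(L_p)\subseteq\Char_R\big(\Sel_\Q(\mathcal T)^{\mathrm{PD}}\big)$.
\end{corollary}

\begin{proof}
We may assume $L_p\ne0$. Then $\bz_1$ is non-torsion, and the second term of the sequence is torsion with characteristic ideal $(L_p)$. The representation $\mathcal T$ is odd of rank two, so Main Theorem \ref{main3} applies by Lemma \ref{lem:ranktwo}. Also $(\mathcal T^*)_{G_\Q}=0$ by $(\mathbf{IRR})$. The assertion follows by comparing lengths at height-one primes.
\end{proof}

This removes the error term and the hypotheses (i), (ii), (iii) from \cite[Theorem 8.1]{OS}. It gives one divisibility of \cite[Conjecture 1.1]{OS} under exactly the hypotheses of that conjecture. We do not prove the opposite divisibility.

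\end{document}
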